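\documentclass[aps,pre,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage{bm}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Open-Loop Amplitude Stabilization to Arbitrary Order in MEMS Devices with Surface Electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A resonator excited by three-phase surface electrodes is known to settle at an amplitude fixed by the electrode pitch, provided it is driven exactly on resonance. We show that the dependence on tuning cannot be removed as long as the motion repeats every cycle. For any such drive of strength $g$, some drift of frequency and damping of size $\Delta$ changes the amplitude by a fraction at least of order $\Delta/g$. This limit is then overcome by slowly modulating the stator voltages, with the same electrodes and without feedback. A two-level waveform, given in closed form, makes the error quadratic in the averaged dynamics. For every integer $n$ and every target amplitude, we construct a periodic waveform for which the amplitude at the operating frequency has an error $O[(\Delta/g)^n]$. The estimate covers simultaneous drifts of the damping, natural frequency, drive strength, electrostatic self-force, and any finite number of nonlinear stiffness and damping coefficients. It is proved for the unaveraged equation of motion. The oscillation is asymptotically stable, nearly sinusoidal, and can be started from rest.
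\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The scale factor of a vibratory gyroscope is proportional to the amplitude of its primary oscillation, which is normally held constant by a feedback loop. Kornilovitch and Walmsley~\cite{KW} proposed a passive alternative. Periodic surface electrodes produce a force that is a sinusoidal function of displacement. At weak damping, the amplitude then saturates near 0.29 of the electrode pitch for resonant driving and near 0.49 of the pitch for parametric driving. These values correspond to the first maxima of the Bessel functions $J_1$ and $J_2$, and contain neither the quality factor $Q$ nor the drive strength. They were derived by averaging, for a linear spring and with the electrostatic self-force omitted.

The same mechanism operates in a cavity driven by a voltage-biased Josephson junction~\cite{Armour}. There the locked states have been examined for stability and noise~\cite{Wang}, followed to strong driving~\cite{Meister}, and extended to the maxima of higher Bessel functions~\cite{Lang}. Discrete amplitudes also occur in argumental oscillators~\cite{Cintra}. Locking at a Bessel maximum, however, requires exact resonance. The amplitude responds linearly to a shift of the natural frequency, and the temperature changes that alter $Q$ also produce such a shift.

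In this paper, the amplitude is made insensitive to the damping, the frequency, and all the other coefficients of the equation of motion at once, to any prescribed order. The model is defined in section~\ref{sec:model}. Section~\ref{sec:stat} proves that a first-order error is unavoidable if every cycle of the motion is the same. Section~\ref{sec:alt} gives a simple modulated drive with a second-order error. The general waveform is built in sections~\ref{sec:force} and \ref{sec:ref}, and the main result, equation~(\ref{eq:main}), is obtained in section~\ref{sec:order}.

Several of the tools are borrowed. Removing an offset by polarity reversal is the principle of chopper amplifiers~\cite{Enz}. Order-by-order cancellation of static errors is used in composite pulses and ensemble control~\cite{Brown,Li} and in robust transport by moving traps~\cite{GOM,Martikyan}. Guo and Peano~\cite{Guo} showed how modulated cosine potentials synthesize rotating-frame Hamiltonians. The robust protocols just cited protect the final state of a finite operation. Here the protected quantity belongs to the attractor of a damped nonlinear system, so the errors must be cancelled while stability is retained.

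\section{\label{sec:model}Equation of motion}

The device is that of Ref.~\cite{KW}. Three interleaved stator arrays of pitch $L$ carry the potentials $V\cos(\theta+2\pi l/3)$, $l=0,1,2$, and two translator arrays carry $\pm U$. The force derived there consists of a driving term proportional to $VU\sin(2\pi x/L+\theta)$ and a self-force proportional to $V^2\sin(4\pi x/L+2\theta)$. We adopt this force as the model. We keep $U$ constant and let $V$ and $\theta$ depend on time.

Let $x_0$ be the equilibrium position and $\omega$ the operating frequency, set by an external clock. Define
\[
\xi=\frac{2\pi(x-x_0)}{L},\qquad \tau=\omega t,\qquad
C(\tau)=\frac{V(\tau)}{V_{\max}}\,e^{i[\theta(\tau)+2\pi x_0/L]} .
\]
The voltage limit is $|C|\le1$. With nonlinear stiffness and damping included up to degree $2N+1$, the motion obeys
\begin{equation}
\xi''+\xi+\sum_{j=0}^{N}\xi^{2j}\left(\mu_j\xi+2\epsilon_j\xi'\right)
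=g\im\left(Ce^{i\xi}\right)+\delta\im\left(C^2e^{2i\xi}\right).
\label{eq:motion}
\end{equation}
Here $\mu_0=\omega_0^2/\omega^2-1$ is the detuning of the natural frequency $\omega_0$, $2\epsilon_0\approx1/Q$, and $\mu_1$ is the Duffing coefficient. One may take $g>0$, and $\delta$ may have either sign. The device of Ref.~\cite{KW} has $g=0.036$, $|\delta|=0.0037$, and $Q=658$. The parameters are collected in the vector
\[
\bm p=(g,\delta,\mu_0,\epsilon_0,\ldots,\mu_N,\epsilon_N).
\]
A drift means an unknown, time-independent change of $\bm p$ at fixed $C(\tau)$.

The complex envelope is $z=(\xi-i\xi')e^{-i\tau}$. It satisfies exactly
\begin{equation}
\xi=\re\left(ze^{i\tau}\right),\qquad z'=-ie^{-i\tau}(\xi''+\xi).
\label{eq:z}
\end{equation}
For a motion whose period is a multiple of $2\pi$, the amplitude is defined as
\begin{equation}
\sigma=|Z|,\qquad Z=2\langle\xi e^{-i\tau}\rangle=\langle z\rangle ,
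\label{eq:sigma}
\end{equation}
where the brackets denote the mean over the full period. Thus $\sigma$ is the amplitude of the spectral line at the clock frequency, which is what synchronous detection measures. In physical units it equals $\sigma L/2\pi$.

\section{\label{sec:stat}Stationary driving}

We call a regime stationary if both the force and the motion have period $2\pi$ in $\tau$. This includes resonant driving, parametric driving, and the higher resonances of Ref.~\cite{Lang}. In this section and the next, $N=0$ and $P\equiv\mu_0+2i\epsilon_0$.

For the force $g\cos\xi\cos\tau$, the averaged balance equation of Ref.~\cite{KW} is $\mu_0\sigma=2gJ_1'(\sigma)\cos\psi$, where $\psi$ is the oscillation phase. At the locked amplitude $\sigma=1.841$ one has $J_1''=-0.410$. A small detuning therefore produces the change
\begin{equation}
\frac{|\Delta\sigma|}{\sigma}\approx\frac{1.22\,|\mu_0|}{g\,|\cos\psi|}.
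\label{eq:old}
\end{equation}

To see whether another stationary drive can do better, consider
\[
\xi''+2\epsilon_0\xi'+(1+\mu_0)\xi=F(\xi,\tau),\qquad |\partial F/\partial\xi|\le G,
\]
with an arbitrary force $F$ of period $2\pi$ in $\tau$. Assume $b\equiv G+|P|<1/2$. Take any branch of $2\pi$-periodic solutions with $\sigma>0$ that is continuously differentiable in $(\mu_0,\epsilon_0)$, and write $\xi=\re(Ze^{i\tau})+\zeta$. In the norm $\|f\|^2=2\langle f^2\rangle$ the first term has size $\sigma$. We assume only that it is dominant: $\|\zeta\|\le\sigma$ and $\|\zeta'\|\le\sigma$.

An infinitesimal change $dP$ gives
\[
d\xi''+2\epsilon_0\,d\xi'+(1+\mu_0)\,d\xi
=\frac{\partial F}{\partial\xi}\,d\xi-\xi\,d\mu_0-2\xi'\,d\epsilon_0 .
\]
The operator on the left multiplies the fundamental by $P$. It multiplies every other harmonic by a number of modulus at least $1-|P|$. The first term on the right has norm at most $G(|dZ|+\|d\zeta\|)$. Since $\zeta$ and $\zeta'$ are orthogonal, $\|\zeta\,d\mu_0+2\zeta'\,d\epsilon_0\|\le\sigma|dP|$. Projecting on the fundamental and on its complement, one finds
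\[
\sigma|dP|\le b\,|dZ|+G\|d\zeta\|,\qquad
(1-b)\|d\zeta\|\le G\,|dZ|+\sigma|dP| .
\]
Elimination of $\|d\zeta\|$ gives $(1-b-G)\,\sigma|dP|\le(b-b^2+G^2)|dZ|$. Because $G\le b$, it follows that $|dZ|/\sigma\ge(1/b-2)|dP|$.

Hence both singular values of the Jacobian of $(\ln\sigma,\arg Z)$ with respect to $(\mu_0,2\epsilon_0)$ are at least $1/b-2$. The same is true of the transposed matrix, so each row has at least this length. The first row yields
\begin{equation}
\left[\left(\frac{\partial\ln\sigma}{\partial\mu_0}\right)^2+
\left(\frac{\partial\ln\sigma}{\partial(2\epsilon_0)}\right)^2\right]^{1/2}
\ge\frac{1}{G+|P|}-2 .
\label{eq:floor}
\end{equation}
Suppose the branch covers a disk of radius $\Delta$ in the $P$ plane. Following the gradient of $\ln\sigma$ from the center in both directions shows that $\ln\sigma$ varies over the disk by at least $2\Delta(1/b_{\max}-2)$.

No averaging was used in deriving equation~(\ref{eq:floor}). A stationary drive can be insensitive to damping or to detuning, but not to both. For $|P|\ll G=g\ll1$, the slope in equation~(\ref{eq:old}) is already within about 22\% of the bound. A substantial improvement requires a motion that differs from cycle to cycle.

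\section{\label{sec:alt}Alternating driving}

The simplest such drive is treated here in the averaged approximation. The later sections do not depend on it. Choose any target amplitude $A>0$ and put
\begin{equation}
C(\tau)=-c(\tau)\,e^{-iA\cos\tau},\qquad -1\le c\le1 .
\end{equation}
With $\eta=\xi-A\cos\tau$, the force is $-gc\sin\eta+\delta c^2\sin2\eta$. It vanishes on the desired trajectory for all $g$ and $\delta$, and acts as a spring of stiffness $gc-2\delta c^2$ attached to that trajectory. Let $\kappa=g-2|\delta|>0$. By continuity, there are two admissible levels of $c$ at which this stiffness equals $+\kappa$ and $-\kappa$.

Set $y=z-A$ and $p=P/\kappa$, and let a dot denote the derivative with respect to $\kappa\tau/2$. Averaging equation~(\ref{eq:z}) over a cycle gives
\begin{equation}
\dot y=\pm iy+ip\,(A+y)+O(|y|^3).
\label{eq:chop}
\end{equation}
A detuning displaces the envelope in opposite directions for the two signs. We therefore alternate them, for slow-time intervals $\phi_\pm=\phi\pm d$ with $\sin2d\ne0$. At $p=0$ the Floquet multipliers are $e^{\pm2id}$. For small $p$ they remain complex conjugate, and damping makes their product less than one. Thus there is a stable periodic solution
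\[
y=ipAu+y_2+O(|p|^3),\qquad \dot u=\pm iu+1,\qquad \dot y_2=\pm iy_2-p^2Au .
\]

During the two intervals, $u$ moves on circles centered at $\pm i$. Let $u$ start at $u_{\rm in}$ and change by $D$ during the first interval. Periodicity requires
\[
D=(u_{\rm in}-i)(e^{i\phi_+}-1)=(u_{\rm in}+i)(e^{i\phi_-}-1),
\qquad\mbox{whence}\qquad D=\frac{2(\cos\phi-\cos d)}{\sin d}.
\]
By the equation for $u$, its integrals over the two intervals are $i(\phi_+-D)$ and $-i(\phi_-+D)$. Their sum is $2i(d-D)$. The first-order error therefore vanishes if
\begin{equation}
\cos\phi=\cos d+\frac d2\sin d .
\label{eq:timing}
\end{equation}

At second order, the derivative of $\bar uy_2$ equals $y_2-p^2A|u|^2$, so that $\langle y_2\rangle=p^2A\langle|u|^2\rangle$. The two circles have radii $r_\pm=|d|/|2\sin(\phi_\pm/2)|$, and on them $|u|^2=r_\pm^2-1\pm2\im u$. The result is
\begin{equation}
\frac{\sigma}{A}=1+K\,\frac{\mu_0^2-4\epsilon_0^2}{\kappa^2}+O(|p|^3),
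\qquad K=1+\frac{r_+^2\phi_++r_-^2\phi_-}{2\phi}.
\label{eq:second}
\end{equation}

For example, $d=2\pi/5$ and $\phi=6.719$ satisfy equation~(\ref{eq:timing}) and give $K=2.43$. For the electrodes of Ref.~\cite{KW}, $\kappa=0.0286$, and the pattern repeats about every 150 cycles. A frequency drift of 100~ppm corresponds to $|\mu_0|=2\times10^{-4}$. The stationary error (\ref{eq:old}) is then at least $6.8\times10^{-3}$. The leading error in equation~(\ref{eq:second}) is at most $1.2\times10^{-4}$ for all $Q\ge5000$. At $Q=658$, however, the damping term is an offset of about 0.7\%. The construction that follows removes such offsets, together with the higher-order errors, when the damping is small enough.

\section{\label{sec:force}Averaged force}

Fix an order $n\ge2$ and nominal parameters $\bm p^*$. Let $1/h$ be a large integer. From now on the slow time is $s=h\tau$, and a dot denotes $d/ds$. The waveform is taken to be
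\begin{equation}
C(\tau)=\frac{h}{g^*}\,\Gamma(s,\tau)\exp\left\{-i\re\left[a(s)e^{i\tau}\right]\right\}.
\label{eq:wave}
\end{equation}
The reference envelope $a(s)$ has period $2\pi$ and mean $A$. The function $\Gamma$ has period $2\pi$ in each argument. Hence $C$ has period $T=2\pi/h$. Introduce the scaled parameters
\begin{equation}
\lambda_0=\frac{g}{g^*}-1,\qquad \lambda_1=\frac{h\delta}{g^{*2}},\qquad
\lambda_{2j+2}=\frac{\mu_j}{h},\qquad \lambda_{2j+3}=\frac{2\epsilon_j}{h},
\label{eq:lambda}
\end{equation}
and the deviations $y=z-a$ and $\eta=\re(ye^{i\tau})$. Equation~(\ref{eq:motion}) is equivalent to
\begin{equation}
\dot y=-\dot a-ie^{-i\tau}\Big[(1+\lambda_0)\im\left(\Gamma e^{i\eta}\right)
+\lambda_1\im\left(\Gamma^2e^{2i\eta}\right)
-\sum_j\xi^{2j}\left(\lambda_{2j+2}\,\xi+\lambda_{2j+3}\,\xi'\right)\Big].
\label{eq:exact}
\end{equation}
Its average over $\tau$, at fixed $s$ and $y$, is
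\begin{equation}
\dot y=-\dot a+(1+\lambda_0)X[\Gamma](y)+\lambda_1X[\Gamma^2](2y)+\sum_{k\ge2}\lambda_kR_k(a+y),
\label{eq:avg}
\end{equation}
where
\begin{equation}
X[\Gamma](y)=\left\langle-ie^{-i\tau}\im\left(\Gamma e^{i\eta}\right)\right\rangle_\tau,\qquad
R_{2j+2}(z)=i\alpha_j|z|^{2j}z,\qquad R_{2j+3}(z)=-\frac{\alpha_j}{2j+1}|z|^{2j}z,
\label{eq:fields}
\end{equation}
and $\alpha_j=2^{-2j-1}\binom{2j+1}{j}$.

{\em Elementary waveforms.} The part of $X[\Gamma]$ of degree $m$ in $(y,\bar y)$ is $\langle-ie^{-i\tau}\im(i^m\Gamma)\,\eta^m\rangle_\tau/m!$, and $\eta^m$ contains harmonics of order at most $m$. A harmonic $e^{il\tau}$ of $\Gamma$ therefore contributes only at degrees $m\ge|l|-1$. For complex $c$, define
\[
\Gamma_m[c]=i^{1-m}\,2^{m+1}m!\,\re\left[ic\,e^{i(m+1)\tau}\right].
\]
At degree $m$, only the term $2^{-m}\bar y^me^{-im\tau}$ of $\eta^m$ survives the average. At degree $m+1$ nothing survives, because $i^{m+1}\Gamma_m$ is real. Thus
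\begin{equation}
X\big[\Gamma_m[c]\big]=c\,\bar y^m+O(|y|^{m+2}).
\label{eq:element}
\end{equation}
A real constant $\Gamma=-2b_0$ gives $X=ib_0y+O(|y|^3)$. Every traceless real-linear map of the plane has the form $By=ib_0y+b_1\bar y$ with real $b_0$. It is realized, up to cubic terms, by the real waveform $\Gamma_B=-2b_0+\Gamma_1[b_1]$.

The low-frequency part of the drive is chosen as
\begin{equation}
\Lambda=\Gamma_0[\dot a]+\Gamma_B+\sum_{m=0}^{n-1}\Gamma_m[c_m].
\label{eq:low}
\end{equation}
The functions $a(s)$, $B(s)$, and $c_m(s)$ are determined below.

{\em Self-force.} The self-force involves $\Gamma^2$, which would mix the coefficients $c_m$. This is prevented by adding high harmonics. Let $v_3(s)$ be a real function, and put
\begin{equation}
\Gamma=\Lambda+e^{-5in\tau}+\frac12\left(\Gamma_0[v_3]-\Lambda^2\right)e^{5in\tau}.
\label{eq:full}
\end{equation}
The harmonics of $\Lambda$ have order at most $n$. Expansion of the square shows that $\Gamma-\Lambda$ and $\Gamma^2-\Gamma_0[v_3]$ contain only harmonics of order at least $2n$. Consequently,
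\begin{equation}
X[\Gamma]=X[\Lambda]+O(|y|^n),\qquad X[\Gamma^2]=X\big[\Gamma_0[v_3]\big]+O(|y|^n).
\label{eq:decouple}
\end{equation}

Suppose now that $c_0=c_1=0$. Then $y=0$ solves equation~(\ref{eq:avg}) at $\lambda=0$, and the linearization about it is $\dot y=By$. If the latter has no Floquet multiplier equal to one, the periodic solution for small $\lambda$ is $y=u\cdot\lambda+O(|\lambda|^2)$. Here $u\cdot\lambda=\sum_ku_k\lambda_k$, and the $u_k(s)$ are the periodic solutions of
\begin{equation}
\dot u_k=Bu_k+f_k,\qquad f_0=\dot a,\qquad f_1=v_3,\qquad f_k=R_k(a)\quad(k\ge2).
\label{eq:resp}
\end{equation}
These responses do not depend on $c_2,\ldots,c_{n-1}$.

\section{\label{sec:ref}Selection of the reference motion}

The functions $a$, $B$, and $v_3$ must meet three requirements. (i) The multipliers of $\dot y=By$ are not real, which will give stability. (ii) The amplitude has no first-order error. (iii) The monomials in $u_0(s),\ldots,u_{2N+3}(s)$ of degree less than $n$ are linearly independent functions of $s$. The last property will allow each higher-order error to be addressed separately.

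Let $v_1,\ldots,v_4$ be small real functions of zero mean and period $\pi$, which is half the modulation period. Define $a$ by $\dot a=v_1+iv_2$ and $\langle a\rangle=A$. Define $B$ by requiring that, in the coordinates $y=e^{is}(x_1+ix_2)$, the equation $\dot y=By$ reads
\begin{equation}
\dot x_1=-x_1\sin s+\left(e^{4\cos s}\cos s+v_4\right)x_2,\qquad
\dot x_2=-x_1\cos s+x_2\sin s .
\label{eq:B}
\end{equation}
This $B$ is traceless.

{\em Multipliers.} For $v_4=0$, the vector $(e^{-\cos s}x_1,\,e^{\cos s}x_2)$ rotates rigidly at the rate $e^{2\cos s}\cos s$. Over one period it turns through $2\pi I_1(2)$, where $I_1(2)=1.5906\ldots$ is a value of the modified Bessel function. This angle is not a multiple of $\pi$. Requirement (i) therefore holds for all small $v_4$.

{\em First-order error.} Write $w=e^{is}$ and $w\wedge y=\im(\bar wy)$. Equation~(\ref{eq:B}) at $(x_1,x_2)=(1,0)$ gives $Bw=iw-i$, that is, $\dot w=Bw+i$. Let $y$ be a periodic solution of $\dot y=By+f$. Since $B$ is traceless,
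\[
\frac{d}{ds}(w\wedge y)=i\wedge y+w\wedge f=-\re y+w\wedge f .
\]
Taking the mean, one obtains
\begin{equation}
\re\langle y\rangle=\langle w\wedge f\rangle .
\label{eq:adjoint}
\end{equation}
Every $f_k$ in equation~(\ref{eq:resp}) has period $\pi$, whereas $w(s+\pi)=-w(s)$. Hence $\re\langle u_k\rangle=0$ for all $k$. Because $\sigma=|A+\langle y\rangle|$, requirement (ii) holds for every small choice of the $v_l$.

{\em Independence of the responses.} The argument is a variant of the Lie bracket test for accessibility~\cite{Sussmann}. We first use functions $v_l$ with infinitely many steps and then truncate them. Choose four disjoint countable dense subsets of $(0,\pi)$. Let $v_l$ be a small sum of step functions with nonzero, absolutely summable jumps at the points of the $l$th subset. Subtract its mean and extend it periodically. Then $a$ and $u$ are continuous and have one-sided derivatives everywhere.

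Consider functions $\Phi(s,a,u)$ that are smooth in $s$ and polynomial in $a,\bar a,u,\bar u$. Let $\mathcal I$ be the set of those that vanish along the trajectory for $0<s<\pi$. The one-sided derivatives of $\Phi$ along the trajectory are
\[
\Big[D_0+\sum_{l=1}^4v_l(s\pm0)D_l\Big]\Phi .
\]
According to equations~(\ref{eq:resp}) and (\ref{eq:B}), the operators are as follows:
\begin{itemize}
\item $D_1=\partial/\partial\re a+\partial/\partial\re u_0$, and $D_2$ is its analog for the imaginary parts;
\item $D_3=\partial/\partial\re u_1$;
\item $D_4$ is the derivative along the field $\dot u_k=w\,(w\wedge u_k)$;
\item $D_0$ is the total derivative with respect to $s$ when all $v_l$ are set to zero.
\end{itemize}
If $\Phi\in\mathcal I$, both one-sided derivatives vanish. Their difference at a jump of $v_l$ shows that $D_l\Phi=0$ there. The jumps are dense, so $D_l\Phi\in\mathcal I$ for $l=1,\ldots,4$. It then follows that $D_0\Phi\in\mathcal I$ as well.

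Suppose that $\mathcal I$ contains a nonzero polynomial $\Psi(u)$ with constant coefficients and no dependence on $\bar u$. Take one of least degree. The polynomials $D_1\Psi=\partial\Psi/\partial u_0$ and $D_3\Psi=\partial\Psi/\partial u_1$ lie in $\mathcal I$ and have lower degree, so they are identically zero. Thus $\Psi$ belongs to the subset $\mathcal I'\subset\mathcal I$ of functions that do not depend on $a$, $u_0$, $u_1$, or their conjugates.

For any $\Phi\in\mathcal I'$, the function $D_0\Phi$ does not depend on $u_0$. The operators $D_1$ and $D_2$ therefore act on it as derivatives with respect to $a$ alone, and all such derivatives, of every order, vanish along the trajectory. Since $D_0\Phi$ is a polynomial in $a$ and $\bar a$, it still vanishes when $a(s)$ is replaced by an arbitrary complex number $\beta$. Subtracting the value at $\beta=0$, where all $R_k$ vanish, gives $E_\beta\Phi\in\mathcal I'$. Here $E_\beta$ is the derivative along the constant field $\dot u_k=R_k(\beta)$, $k\ge2$.

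Both $E_\beta$ and $D_4$ thus map $\mathcal I'$ into itself. Applying their commutator to $\Psi$, one finds that along the trajectory
\begin{equation}
[E_\beta,D_4]\Psi=w\sum_{k\ge2}\big[w\wedge R_k(\beta)\big]\frac{\partial\Psi}{\partial u_k}=0
\qquad\mbox{for all }\beta .
\end{equation}
By equation~(\ref{eq:fields}), the factors $w\wedge R_k(\beta)$ are nonzero multiples of $|\beta|^{2j}\re(\bar w\beta)$ and $|\beta|^{2j}\im(\bar w\beta)$. These are linearly independent functions of $\beta$. Hence every $\partial\Psi/\partial u_k$ lies in $\mathcal I$, and by minimality is identically zero. Then $\Psi$ is a nonzero constant that vanishes along the trajectory, which is a contradiction.

The monomials of degree less than $n$ therefore have a positive Gram determinant. It depends continuously on the $v_l$ in the uniform norm. It remains positive when each $v_l$ is truncated to a sufficiently large finite number of steps and its mean is reset to zero. We fix such a truncation, with the $v_l$ small enough that $|a-A|<r/2$ for a prescribed $r>0$. All three requirements now hold, and $a$, $B$, and $u$ are piecewise smooth.

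\section{\label{sec:order}Stabilization to arbitrary order}

{\em Averaged equation.} Choose the remaining coefficients as
\begin{equation}
c_m(s)=i\,w(s)\,S_m\big(u(s)\big),\qquad m=0,\ldots,n-1 .
\label{eq:cm}
\end{equation}
Here $S_m$ is a homogeneous polynomial of degree $m$ with real coefficients, and $u(s)$ is the function fixed in section~\ref{sec:ref}. Let $q$ be the vector of all these coefficients. Near $\lambda=0$ and any $q$ with $S_0=S_1=0$, the implicit function theorem gives a periodic solution of equation~(\ref{eq:avg}), analytic in $(\lambda,q)$. Its amplitude $\sigma_{\rm av}(\lambda,q)$ is analytic too, since $A>0$.

At such a $q$, vary $S_m$ in the direction $\tilde S_m$. By equations~(\ref{eq:element}) and (\ref{eq:decouple}), together with $y=u\cdot\lambda+O(|\lambda|^2)$, the variation of the periodic solution satisfies
\[
\dot{\tilde y}=\big[B+O(|\lambda|)\big]\tilde y+iw\,\tilde S_m(u)\,(\bar u\cdot\lambda)^m+O(|\lambda|^{m+1}).
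\]
Hence $\tilde y=O(|\lambda|^m)$, and equation~(\ref{eq:adjoint}) gives the variation of the amplitude:
\begin{equation}
\tilde\sigma_{\rm av}=\re\left\langle\tilde S_m(u)\,(\bar u\cdot\lambda)^m\right\rangle+O(|\lambda|^{m+1}).
\label{eq:gram}
\end{equation}

The leading term defines a linear map from real forms of degree $m$ in $u$ to real forms of degree $m$ in $\lambda$. This map is invertible. Indeed, if the image vanishes, then $\tilde S_m(u)$ has zero real scalar product with every monomial of degree $m$ in $u$. Its coefficients are real, so $\langle|\tilde S_m(u)|^2\rangle=0$, and requirement (iii) gives $\tilde S_m=0$.

Let $\mathcal T(q)$ be the list of Taylor coefficients of $\sigma_{\rm av}-A$ at $\lambda=0$, of degrees less than $n$. It has as many entries as $q$. When $S_0=S_1=0$, the entries of degrees 0 and 1 vanish, by $\langle a\rangle=A$ and requirement (ii). By equation~(\ref{eq:gram}), a change of $S_m$ with $m\ge2$ leaves the lower degrees unchanged and shifts degree $m$ through a fixed invertible linear map. Solving successively for $S_2,\ldots,S_{n-1}$ gives a point $q^0$ with
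\begin{equation}
\mathcal T(q^0)=0,\qquad \det\frac{\partial\mathcal T}{\partial q}(q^0)\ne0 .
\label{eq:zero}
\end{equation}
The second relation holds because equation~(\ref{eq:gram}), which is valid also for $m=0$ and $m=1$, makes the Jacobian block triangular with invertible diagonal blocks.

{\em Exact equation.} We use the first-order averaging theorem~\cite{Sanders} in the following form. Let $f(y,s,\tau)$ be periodic in $\tau$ and continuously differentiable. On a bounded interval of $s$, a solution of $\dot y=f(y,s,s/h)$ stays within $O(h)$ of the averaged solution with the same initial value, provided the latter stays in a compact part of the domain. The estimate is uniform over compact sets of initial values and parameters.

Apply this theorem to equation~(\ref{eq:exact}) on each of the finitely many smooth pieces of $0\le s\le2\pi$. Written in real components, the right-hand side is an entire function of $\re y$, $\im y$, $\lambda$, and $q$. These variables may therefore be taken complex. The exact period map and the exact mean of $y$ then differ from their averaged counterparts by $O(h)$ on a fixed complex neighborhood of $(y,\lambda,q)=(0,0,q^0)$. By Cauchy's estimates, so do their derivatives on a smaller neighborhood.

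No multiplier equals one, so the fixed point of the period map persists. For small $h$, equation~(\ref{eq:exact}) thus has a periodic solution with $|y|<r/2$. Its amplitude $\sigma(\lambda,q)$ is analytic and equals $\sigma_{\rm av}+O(h)$ on a complex neighborhood of $(0,q^0)$ that does not depend on $h$.

Let $\lambda^*$ correspond to the nominal parameters. Consider the Taylor coefficients of $\sigma-A$ at $\lambda^*$, of degrees less than $n$, as functions of $q$. As $h$ and $\lambda^*$ tend to zero, they converge to $\mathcal T(q)$ together with their derivatives. The zero in equation~(\ref{eq:zero}) is nondegenerate, so for all small $h$ and $\lambda^*$ there is a $q$ near $q^0$ at which these coefficients vanish exactly. With this $q$, Taylor's formula gives
\begin{equation}
|\sigma-A|\le M_0\,|\lambda-\lambda^*|^n
\label{eq:taylor}
\end{equation}
on a fixed neighborhood of $\lambda=0$. The constant $M_0$ does not depend on $h$ or $\lambda^*$. The error of averaging has been absorbed in the choice of $q$.

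{\em Stability.} By requirement (i) and continuity, the two exact multipliers are complex conjugate. Liouville's formula for equation~(\ref{eq:motion}) gives their product:
\[
\exp\Big(-2\int_0^T\sum_j\epsilon_j\xi^{2j}\,d\tau\Big).
\]
This is less than one when $\epsilon_0>0$ and all $\epsilon_j\ge0$. The solution is then asymptotically stable, however weak the damping.

{\em Start-up.} Replace $a$ by $\nu a$ and $\Gamma$ by $(1-\nu)\Gamma_B+\nu\Gamma$, with $0\le\nu\le1$. At $\lambda=0$ and $q=q^0$, the averaged equation is $\dot y=By+O(|y|^2)$ for every $\nu$. The existence and stability arguments thus apply uniformly in $\nu$ and give a continuous family of stable periodic solutions. At $\nu=0$ the waveform is real, the force vanishes at $\xi=0$, and the solution is the state of rest. By compactness, the basins of attraction contain balls of a common radius about the members of the family. Raising $\nu$ in finitely many small steps, with a long enough wait after each, carries the translator from rest into the basin of the desired oscillation.

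{\em Original variables.} Take a small constant $h_0\le1$, and choose the integer $1/h$ so that $h_0g^*/2\le h\le h_0g^*$. Suppose $g^*\le1$, $|\delta^*|\le g^*$, and $|\mu_j^*|,|\epsilon_j^*|\le\rho g^*$. Equations~(\ref{eq:wave}) and (\ref{eq:lambda}) give
\[
|C|\le h_0\max|\Gamma|,\qquad |\lambda_1^*|\le h_0,\qquad
|\lambda_k^*|\le\frac{4\rho}{h_0}\quad(k\ge2),\qquad
|\lambda-\lambda^*|\le\frac{4}{h_0}\,\frac{|\bm p-\bm p^*|}{g^*}.
\]
The voltage limit and all the smallness conditions are met by choosing first $h_0$ and then $\rho$. This completes the proof of the main result.

\medskip
\noindent{\bf Theorem.} {\em Let $A>0$ and $r>0$, and let $n\ge2$ and $N\ge0$ be integers. There are positive constants $\rho$ and $M$, depending only on these four numbers, with the following property. For any nominal parameters with $0<g^*\le1$, $|\delta^*|\le g^*$, and $|\mu_j^*|,|\epsilon_j^*|\le\rho g^*$, there is a piecewise smooth waveform $C(\tau)$ with $|C|\le1$, whose period $T\le M/g^*$ is a multiple of $2\pi$. For every $\bm p$ with $|\bm p-\bm p^*|\le\rho g^*$, $\epsilon_0>0$, and $\epsilon_j\ge0$, equation~(\ref{eq:motion}) driven by this one waveform has an asymptotically stable $T$-periodic solution that satisfies}
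\begin{equation}
|\xi(\tau)-A\cos\tau|\le r\quad\mbox{for all }\tau,\qquad\qquad
|\sigma-A|\le M\left(\frac{|\bm p-\bm p^*|}{g^*}\right)^{n}.
\label{eq:main}
\end{equation}

\section{\label{sec:summary}Summary}

Stationary self-limiting drives cannot reject damping and frequency drifts together. By equation~(\ref{eq:floor}), a drift of size $\Delta$ costs a relative amplitude error at least of order $\Delta/g$ in the worst direction, and the known resonant drive is already close to this bound.

Modulation of the stator voltages removes the restriction. A force null that follows the desired trajectory, with its polarity alternated according to equation~(\ref{eq:timing}), gives the quadratic error (\ref{eq:second}) in the averaged dynamics. The waveform defined by equations~(\ref{eq:wave}), (\ref{eq:low}), (\ref{eq:full}), and (\ref{eq:cm}) gives an error $O[(\Delta/g)^n]$ for any $n$ in the exact dynamics, with all the coefficients of equation~(\ref{eq:motion}) allowed to drift. The pitch still sets the length scale, but the amplitude may be any chosen multiple of it.

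The stabilized quantity is the amplitude (\ref{eq:sigma}), which is a mean over the modulation period. The envelope within that period still responds to drifts at first order, so the method suits measurements slower than the modulation. The constants $\rho$ and $M$ have not been estimated. In particular, the high-order waveforms are not claimed to be practical at the damping of the device in Ref.~\cite{KW}. All results are analytical and refer to the two-term force model of that work.

\end{document}
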